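\documentclass[a4paper,fleqn,12pt]{article}
\usepackage{amsmath,amssymb,cite}

\begin{document}

\title{Classification of B\"acklund transformations and exact solutions for the Burgers hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The analytic B\"acklund transformations of the Burgers hierarchy are classified near generic points. The order, the number of seed solutions and the number of pseudopotentials are arbitrary, and the independent variables may change. Every nondegenerate transformation is a finite-parameter family of linear relations between Cole--Hopf potentials, followed by point symmetries. The relations are described by fractions of the Weyl algebra. All generalized Cole--Hopf transformations are listed, as are all solutions that are rational in $x$ and in exponentials.
\end{abstract}

\section{Introduction}

After a rescaling of time, the equations of the Burgers hierarchy are
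\begin{equation}\label{BH}
u_t=\partial\,(\partial+u)^n u,\qquad \partial=\frac{\partial}{\partial x},\qquad n=1,2,\ldots
\end{equation}
We write $m=n+1$ for the order of Eq.~\eqref{BH}. The first member is the Burgers equation
\begin{equation}
u_t=u_{xx}+2uu_x,
\end{equation}
which Hopf and Cole reduced to the heat equation \cite{Hopf,Cole}. Nimmo and Crighton classified first-order B\"acklund transformations for a class of parabolic equations containing it \cite{NC}. Complete descriptions of the infinitesimal generalized symmetries of the heat and Burgers equations are given in \cite{KP,PBP}.

The second member is the Sharma--Tasso--Olver (STO) equation \cite{ST,Olver}
\begin{equation}
u_t=u_{xxx}+3u_x^2+3uu_{xx}+3u^2u_x .
\end{equation}

For every $n$, Kudryashov and Sinelshchikov \cite{KS} proved that the generalized Cole--Hopf transformation
\begin{equation}\label{KS}
u=F+\frac{F_x}{F}
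\end{equation}
takes a solution $F$ of \eqref{BH} to another solution. They used it to construct solitary wave, periodic and rational solutions. The case $n=1$ occurs in \cite{WTC}. Dimakis and M\"uller-Hoissen \cite{DMH} obtained the more general formula $u=F+F_x/(F-k)$, also for matrix equations. Other constructions of B\"acklund and Darboux transformations for the hierarchy are in \cite{CX,Adans,Pal}, and rational solutions are studied in \cite{K21,DGL}. These papers produce particular transformations and solutions. We know of no earlier classification of the finite transformations of unrestricted order, even for $n=1$.

In this paper we give such a classification for the whole hierarchy. Theorem~1 covers explicit and implicit transformations with any finite number of seeds and pseudopotentials. Theorem~2 lists all explicit formulas of the kind \eqref{KS} and shows that none of them combines two independent solutions. Theorem~3 determines all solutions that are rational in $x$ and in exponential or trigonometric functions of $x$, with arbitrary analytic dependence on $t$.

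\section{Elementary B\"acklund transformations for the Burgers hierarchy}

All functions are complex analytic and all statements are local. If $u=\psi_x/\psi$, then $(\partial+u)^nu=\partial^m\psi/\psi$. Hence $u$ solves \eqref{BH} if and only if
\begin{equation}\label{Lin}
u=\frac{\psi_x}{\psi},\qquad \psi_t=\partial^m\psi
\end{equation}
for some $\psi$. This \emph{potential} of $u$ is unique up to a constant factor.

Let us define the class of transformations, using pseudopotentials in the sense of \cite{WE,KV}. Take $N$ arbitrary solutions $F^1,\dots,F^N$ of \eqref{BH}, the \emph{seeds}, with potentials $\varphi^1,\dots,\varphi^N$. We use the coordinates $t$, $x$, $\varphi^a_j=\partial^j\varphi^a$ and $w_1,\dots,w_r$, where $r\ge0$. Each function, and each domain, involves only finitely many coordinates. The \emph{pseudopotentials} $w_i$ obey a system
\begin{equation}\label{cov}
w_{i,x}=f_i,\qquad w_{i,t}=g_i,\qquad i=1,\dots,r,
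\end{equation}
whose right-hand sides are functions of the coordinates. The system is assumed compatible, which means that the total derivatives
\begin{equation*}
\begin{aligned}
D_x&=\frac{\partial}{\partial x}+\sum_{a,j}\varphi^a_{j+1}\frac{\partial}{\partial\varphi^a_j}+\sum_i f_i\frac{\partial}{\partial w_i},\\
D_t&=\frac{\partial}{\partial t}+\sum_{a,j}\varphi^a_{j+m}\frac{\partial}{\partial\varphi^a_j}+\sum_i g_i\frac{\partial}{\partial w_i}
\end{aligned}
\end{equation*}
commute. For a function $G$ of the coordinates we write $G_t=D_tG$ and $G_x=\partial G=D_xG$.

Let $T,X,U$ be functions of the coordinates with $\Delta=T_tX_x-T_xX_t\ne0$. The derivatives with respect to the new variables $T,X$ are the commuting derivations
\begin{equation}\label{DTX}
D_T=\Delta^{-1}(X_xD_t-X_tD_x),\qquad D_X=\Delta^{-1}(T_tD_x-T_xD_t).
\end{equation}
We call $(T,X,U)$ a \emph{B\"acklund transformation} to the equation of order $m'\ge2$ if
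\begin{equation}\label{BT}
D_TU=D_X(D_X+U)^{m'-1}U .
\end{equation}
Equivalently, $U$ as a function of $T,X$ solves that equation for all seeds and all solutions of \eqref{cov}. Indeed, any values of finitely many $\varphi^a_j$ at a point are attained by polynomial potentials, and the initial values of $w$ are free.

Formula \eqref{KS} is an example with $N=1$ and $r=0$. An implicit transformation, given by a compatible differential equation of order $r$ in $x$ for the new solution $u$, is included by taking $w=(u,u_x,\dots,\partial^{r-1}u)$. The well-known point symmetries are also included. For $n\ge2$ we mean by these the maps
\begin{equation}\label{P1}
T=\rho^mt+\tau,\qquad X=\rho x+\sigma,\qquad U=u/\rho .
\end{equation}
For $n=1$ we mean the maps (see \cite{KP})
\begin{equation}\label{P2}
T=\frac{a_1t+a_2}{a_3t+a_4},\qquad X=\frac{x+b_1t+b_2}{a_3t+a_4},\qquad U=\frac{u}{X_x}-\frac{X_t}{2X_x^2},
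\end{equation}
where $a_1a_4-a_2a_3=1$.

To build further examples we use pseudodifferential operators $P=\sum_{j\le k}p_j\partial^j$. Over a differential field they form a skew field. Put
\begin{equation}
\delta P=P_t+P\partial^m-\partial^mP,\qquad J=x+mt\,\partial^n ,
\end{equation}
where $P_t$ is obtained by differentiating the coefficients. Then $\delta$ is a derivation, $\delta\partial=\delta J=0$ and $[\partial,J]=1$. If $P$ is a differential operator and $\psi_t=\partial^m\psi$, then
\begin{equation}\label{dP}
(P\psi)_t-\partial^m(P\psi)=(\delta P)\psi .
\end{equation}

The operators $\partial$ and $J$ generate a Weyl algebra $W$ over $\mathbb C$. We need three standard properties of the Weyl algebra over a field of characteristic zero \cite{MR}. The monomials $J^i\partial^j$ form a basis. The total degree in $J,\partial$ is additive under multiplication. Any two nonzero elements have a nonzero common left multiple and a nonzero common right multiple (the Ore property). In particular, the fractions $Z_1^{-1}Z_2$ with $Z_1,Z_2\in W$, $Z_1\neq0$, form a skew field $\mathcal W$. Its elements are pseudodifferential operators over $\mathbb C(t,x)$ annihilated by $\delta$.

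Let $L=(L_1,\dots,L_N)\in\mathcal W^N$. The differential operators $P$ over $\mathbb C(t,x)$ for which all $PL_a$ are differential form a nonzero left ideal. We call its monic generator $A$ the \emph{denominator} of $L$, and we put $d=\operatorname{ord}A$ and $B_a=AL_a$. Given a solution $h(t,x)$ of $h_t=\partial^mh$, consider the system
\begin{equation}\label{El}
A(\psi-h)=\sum_{a=1}^NB_a\varphi^a,\qquad \psi_t=\partial^m\psi .
\end{equation}

\medskip\noindent\textbf{Lemma 1.}
System \eqref{El} is compatible for all seeds. The values of $\psi,\dots,\partial^{d-1}\psi$ at a point where its coefficients are regular may be chosen freely, and they determine $\psi$.

\medskip\noindent\textbf{Proof.}
Since $\delta L_a=0$, the operators $(\delta A)L_a=\delta B_a$ are differential. Hence $\delta A=MA$ and $\delta B_a=MB_a$ for a differential operator $M$. Work in the jet space of $N+1$ solutions $\varphi^a,\psi$ of the linear equation, and put $R=A(\psi-h)-\sum B_a\varphi^a$. By \eqref{dP},
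\[
R_t=(\partial^m+M)R .
\]
So both total derivatives are tangent to the manifold $R=R_x=R_{xx}=\dots=0$. This manifold has the coordinates $t$, $x$, $\varphi^a_j$, $\psi,\dots,\partial^{d-1}\psi$. The restricted derivatives commute and define a system \eqref{cov} with $r=d$, to which the Frobenius theorem applies. \quad$\Box$

\medskip
For $L\neq0$ we thus obtain a B\"acklund transformation $T=t$, $X=x$, $U=\psi_x/\psi$ with $d$ pseudopotentials. We call it \emph{elementary} and denote it by $E(L,h)$.

Here are three examples with $N=1$ and $h=0$. The operator $L=\partial$ gives \eqref{KS}. The operator $L=(\partial-k)^{-1}(\partial-l)$ with $k\ne l$ leads to the implicit relation
\[
u+\frac{u_x}{u-k}=F+\frac{F_x}{F-l}.
\]
The operator $L=J\partial^{-1}$ has the denominator $\partial-1/x$, which does not belong to $W$, and gives
\[
\psi_x-\frac{\psi}{x}=x\varphi+mt\Bigl(\partial^n\varphi-\frac{\partial^{n-1}\varphi}{x}\Bigr).
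\]

\section{Classification of B\"acklund transformations for the Burgers hierarchy}

We shall show that elementary transformations and point symmetries account for every B\"acklund transformation whose image is not a finite-parameter family. The method is to linearize the transformation with respect to the seeds. The linearization turns out to be a formal symmetry in the sense of \cite{MSS}. Because $r$ is finite, it is also a ratio of differential operators, and these two properties force it into $\mathcal W$.

Fix a compatible system \eqref{cov}, and let $\mathcal F$ be the field of meromorphic functions on its connected domain. The words \emph{near a generic point} mean near every point of an open dense set. We shrink the domain finitely many times without changing the notation. Put
\[
K=\{G\in\mathcal F: G_x=0\},\qquad C=\{G\in K: G_t=0\}.
\]
The elements of $C$ are the \emph{first integrals}. They are constant on each solution.

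Let $\mathcal P$ be the skew field of pseudodifferential operators over $(\mathcal F,D_x)$, and let $e_a$ be the standard basis of the space of rows $\mathcal P^N$. Define an $\mathcal F$-linear map $\lambda$ from one-forms to $\mathcal P^N$ by
\[
\lambda(dt)=\lambda(dx)=0,\qquad \lambda(d\varphi^a_j)=\partial^je_a,\qquad \lambda(dw_i)=\Lambda_i,
\]
where the rows $\Lambda_i$ solve
\begin{equation}\label{Lam}
\partial\Lambda_i-\sum_k\frac{\partial f_i}{\partial w_k}\Lambda_k=\sum_{a,j}\frac{\partial f_i}{\partial\varphi^a_j}\,\partial^je_a .
\end{equation}
The matrix operator on the left is inverted by a geometric series, so the $\Lambda_i$ exist and are unique. The \emph{linearization} of $G\in\mathcal F$ is $\ell(G)=\lambda(dG)$.

Put $\nabla P=P_t+P\partial^m$. This operation commutes with left multiplication by $\partial$, and $\nabla(GP)=G_tP+G\nabla P$ for $G\in\mathcal F$. Given $T,X$ with $\Delta\neq0$, define $\nabla_T,\nabla_X$ by replacing $D_t,D_x$ in \eqref{DTX} with $\nabla,\partial$. Finally, let
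\[
\tilde\ell(G)=\ell(G)-(D_TG)\,\ell(T)-(D_XG)\,\ell(X).
\]
The classification rests on three lemmas.

\medskip\noindent\textbf{Lemma 2.}
For all $G\in\mathcal F$,
\begin{gather}
\ell(G_x)=\partial\,\ell(G),\qquad \ell(G_t)=\nabla\ell(G),\label{l1}\\
\tilde\ell(D_XG)=\nabla_X\tilde\ell(G),\qquad \tilde\ell(D_TG)=\nabla_T\tilde\ell(G).\label{l2}
\end{gather}
In particular, $\ell$ vanishes on $K$.

\medskip\noindent\textbf{Proof.}
Let $\varepsilon_1(G)=\ell(G_x)-\partial\ell(G)$ and $\varepsilon_2(G)=\ell(G_t)-\nabla\ell(G)$. The second partial derivatives of $G$ cancel in these expressions. Therefore
\[
\varepsilon_i(G)=\sum_z\frac{\partial G}{\partial z}\,\varepsilon_i(z),
\]
where $z$ runs over the coordinates. Both $\varepsilon_i$ vanish on $t,x,\varphi^a_j$, and $\varepsilon_1(w_i)=0$ by \eqref{Lam}. Thus $\varepsilon_1=0$. Using this and $g_{i,x}=f_{i,t}$, we find
\[
\partial\,\varepsilon_2(w_i)=\ell(g_{i,x})-\nabla\ell(f_i)=\varepsilon_2(f_i)=\sum_k\frac{\partial f_i}{\partial w_k}\,\varepsilon_2(w_k).
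\]
The operator in \eqref{Lam} is invertible, so $\varepsilon_2(w_i)=0$. This proves \eqref{l1}.

Write $D_X=\beta_1D_x+\beta_2D_t$. By \eqref{l1},
\[
\ell(D_XG)=\nabla_X\ell(G)+G_x\ell(\beta_1)+G_t\ell(\beta_2).
\]
The last two terms can be rewritten as $(D_TG)P_1+(D_XG)P_2$ with rows $P_1,P_2$ independent of $G$. Taking $G=T$ and $G=X$ gives $P_1=-\nabla_X\ell(T)$ and $P_2=-\nabla_X\ell(X)$. Now subtract $(D_TD_XG)\ell(T)+(D_X^2G)\ell(X)$ from both sides. The result is the first identity in \eqref{l2}. The second is proved in the same way. \quad$\Box$

\medskip
Functions with zero linearization are the analogue of the autonomous elements of nonlinear control theory \cite{AMP}.

\medskip\noindent\textbf{Lemma 3.}
Suppose that $\tilde\ell(G_i)=0$ for finitely many $G_i\in\mathcal F$. Near a generic point there is a list $c$ of at most $r$ first integrals such that $T,X,c$ have independent differentials and each $G_i$ is a function of $T,X,c$.

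\medskip\noindent\textbf{Proof.}
The set $\mathcal F_0=\ker\tilde\ell$ contains $T$ and $X$. By Lemma~2 it is closed under $D_T$ and $D_X$. For $G\in\mathcal F_0$ the form
\[
dG-(D_TG)\,dT-(D_XG)\,dX
\]
lies in $\ker\lambda$ and vanishes on $D_t,D_x$. A form with these two properties is determined by its coefficients at $dw_1,\dots,dw_r$, because the rows $\partial^je_a$ are linearly independent. Hence the span of $d\mathcal F_0$ has a basis $dT,dX,dy_1,\dots,dy_s$ with $y_k\in\mathcal F_0$ and $s\le r$.

Near a generic point, $G_i$, $D_Ty_k$ and $D_Xy_k$ are functions of $T,X,y$. So $D_T$ and $D_X$ project to commuting vector fields in the space of $(T,X,y)$. By the Frobenius theorem these fields have $s$ common integrals $c$ such that $(T,X,c)$ are coordinates in that space. \quad$\Box$

\medskip
The element $x$ is transcendental over $K$, and $t\in K$. Hence the differential operators with coefficients in $K[x]$ form a Weyl algebra $W_K$ with the $K$-basis $J^i\partial^j$. In this basis
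\begin{equation}\label{dW}
\delta\sum k_{ij}J^i\partial^j=\sum (k_{ij})_t\,J^i\partial^j .
\end{equation}
Thus $\delta$ does not raise the total degree, and its kernel in $W_K$ is the $C$-span $W_C$ of the basis. Moreover,
\begin{equation}\label{const}
\text{every nonzero $\delta$-stable $K$-subspace of $W_K$ meets $W_C\setminus\{0\}$.}
\end{equation}
To see this, take a nonzero element $Z$ of the subspace with the fewest terms, and scale one coefficient to $1$. Then $\delta Z$ has fewer terms, so $\delta Z=0$.

\medskip\noindent\textbf{Lemma 4.}
Let $G\in\mathcal F$ satisfy $G_t=\partial^mG+QG$, where $Q\in W_K$ has order at most $m-2$. Suppose that $L=\ell(G)\ne0$. Then the coefficients of $L$ lie in $K[x]$, and $Q\in K$. If $Q=0$, then $ZL\in W_C^N$ for some nonzero $Z\in W_C$.

\medskip\noindent\textbf{Proof.}
Lemma~2 gives $\delta L=QL$. Write a component of $L$ as $\sum_{j\le k}l_j\partial^j$ and compare the coefficients of $\partial^{j+m-1}$ in this equation. Since $m\ge2$ and $\operatorname{ord}Q\le m-2$, this expresses $m\,l_{j,x}$ as a $K[x]$-linear combination of the $l_i$ with $i>j$ and their derivatives. Descending induction gives $l_j\in K[x]$.

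Consider the $\mathcal F$-space spanned by all differential rows and by $\Lambda_1,\dots,\Lambda_r$. It contains $L$, and by \eqref{Lam} it is stable under left multiplication by $\partial$. Therefore the parts of negative order of the $r+1$ rows $L,\partial L,\dots,\partial^rL$ are linearly dependent over $\mathcal F$. Their coefficients lie in $K[x]$, so they are dependent over $K[x]$. This shows that
\[
I=\{Z\in W_K: ZL\in W_K^N\}\ne0 .
\]
If $Q=0$, then $I$ is $\delta$-stable, and by \eqref{const} it contains a nonzero $Z\in W_C$. Since $\delta(ZL)=0$, we have $ZL\in W_C^N$.

For general $Q$, choose a component $L_a\ne0$ and a nonzero $Z\in I$. The Ore property gives $Z_1\neq0$ and $Z_2$ in $W_K$ with $(ZL_a)Z_1=ZZ_2$, that is, $L_aZ_1=Z_2$. So the space
\[
I'=\{Z_1\in W_K: L_aZ_1\in W_K\}
\]
is nonzero. It is $\delta$-stable, because $L_a\,\delta Z_1=\delta(L_aZ_1)-QL_aZ_1$. By \eqref{const} we may assume that $\delta Z_1=0$. Then the nonzero element $Z_2=L_aZ_1$ of $W_K$ satisfies $\delta Z_2=QZ_2$. The total degree is additive and is not raised by $\delta$. Hence $Q\in K$. \quad$\Box$

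\medskip\noindent\textbf{Theorem 1.}
Consider a B\"acklund transformation with $N$ seeds and $r$ pseudopotentials from the equation of order $m\geq2$ of the Burgers hierarchy to the equation of order $m'\ge2$. Near a generic point one of the following holds.
\begin{itemize}
\item[(i)] The transformation is \emph{degenerate}: all solutions that it produces, from all seeds, belong to one family with at most $r$ parameters.
\item[(ii)] We have $m'=m$. There are first integrals $c=(c_1,\dots,c_s)$, $s\ge0$, of \eqref{cov} such that, on each level set of $c$, the transformation is an elementary transformation $E(L,h)$ followed by a point symmetry \eqref{P1} or \eqref{P2}. The nonzero row $L\in\mathcal W^N$, the solution $h$ and the symmetry are determined by $c$ and depend analytically on it. The order $d$ of the denominator of $L$ satisfies
\begin{equation}\label{bound}
s+d\le r .
\end{equation}
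For fixed seeds and fixed $c$, the potentials $\psi$ that occur fill an open subset of the $d$-dimensional space of solutions of \eqref{El}.
\end{itemize}

\noindent\textbf{Proof.}
\emph{Step 1: the new potential.}
By \eqref{BT}, the equations
\[
D_Xw_0=U,\qquad D_Tw_0=(D_X+U)^{m'-1}U
\]
are compatible. Add $w_0$ to the pseudopotentials. We apply Lemmas~2--4 to this extended system. Its right-hand sides do not depend on $w_0$, and neither do $T,X,U$. The function $\Psi=e^{w_0}$ satisfies $D_T\Psi=D_X^{m'}\Psi$. By Lemma~2,
\begin{equation}\label{main}
\nabla_T\,\tilde\ell(\Psi)=\nabla_X^{m'}\,\tilde\ell(\Psi).
\end{equation}

The variable $w_0$ will be removed as follows. Suppose that a first integral $c_0$ depends on $w_0$. Near a generic point the hypersurface $c_0=\mathrm{const}$ is a graph over the original coordinates, and $D_t,D_x$ are tangent to it. Restriction to this hypersurface returns the original transformation. It turns the other first integrals into first integrals of \eqref{cov}.

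If $\tilde\ell(\Psi)=0$, Lemma~3 shows that $\Psi$ is a function of $T,X$ and at most $r+1$ first integrals. One of these depends on $w_0$, because $\Psi$ does. Fixing it, we obtain case (i). From now on $\tilde\ell(\Psi)\ne0$.

\emph{Step 2: the independent variables.}
The conclusion of this step is familiar for contact transformations of evolution equations \cite{Mag}. The operation $\nabla$ raises the order of a nonzero operator by $m$ and preserves its leading coefficient. If $T_x\ne0$, then $\nabla_X^{m'}$ raises the order by $mm'$, while $\nabla_T$ raises it by at most $m$. This contradicts \eqref{main}. Hence $T_x=0$, and
\[
D_X=X_x^{-1}D_x,\qquad D_T=T_t^{-1}\bigl(D_t-X_tX_x^{-1}D_x\bigr).
\]
Comparison of orders and leading coefficients in \eqref{main} now gives $m'=m$ and $T_t=X_x^m$. Since $T_{tx}=0$, it follows that $X=\rho x+\sigma$ with $\rho,\sigma\in K$ and $\rho\ne0$. In particular $\ell(T)=\ell(X)=0$, so $\tilde\ell=\ell$. The equation for $\Psi$ becomes
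\begin{equation}\label{drift}
\Psi_t=\partial^m\Psi+(px+q)\Psi_x,\qquad p=\rho_t/\rho,\qquad q=\sigma_t/\rho .
\end{equation}

\emph{Step 3: the point symmetry.}
Let $m\ge3$. Lemma~4 applies to \eqref{drift} with $Q=(px+q)\partial$ and gives $p=q=0$. Thus $\rho$, $\sigma$ and $\tau=T-\rho^mt$ belong to $C$. With $\psi=\Psi$ and $u=\psi_x/\psi$ we obtain \eqref{P1}.

Let $m=2$, and put $S=-px^2/4-qx/2$. The function $G=e^{-S}\Psi$ has nonzero linearization and satisfies $G_t=G_{xx}+QG$, where
\[
Q=S_{xx}-S_t-S_x^2=\frac{p_t-p^2}{4}\,x^2+\frac{q_t-pq}{2}\,x-\frac p2-\frac{q^2}{4}.
\]
Lemma~4 gives $p_t=p^2$ and $q_t=pq$. Together with $T_t=\rho^2$ these equations imply
\[
(1/\rho)_{tt}=(\sigma/\rho)_{tt}=(T/\rho)_{tt}=0,\qquad (q/\rho)_t=0 .
\]
So $T$ and $X$ have the form \eqref{P2} with parameters in $C$, and $\beta=q/\rho\in C$. The function $\kappa=\rho^{-1/2}\exp(-\beta^2T/4)$ lies in $K$ and satisfies $\kappa_t=Q\kappa$. Hence $\psi=G/\kappa$ solves the heat equation. For $u=\psi_x/\psi$ we get $U=(u+S_x)/\rho$, which is the last formula in \eqref{P2}.

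In both cases $\psi_t=\partial^m\psi$. Also $\psi=\gamma e^{w_0}$, where $\gamma$ is independent of $w_0$ and $\ell(\gamma)=0$. Therefore
\begin{equation}\label{Lw}
L:=\ell(\psi)=\psi\,\Lambda_0\ne0 .
\end{equation}

\emph{Step 4: the linear relation.}
By Lemma~4 there is a nonzero $Z\in W_C$ with $ZL\in W_C^N$. So the coefficients of $L$ lie in $C(t,x)$. Let $A$ be the monic differential operator over $\mathcal F$ of least order $d$ for which all $B_a=AL_a$ are differential. The parts of negative order of $L,\dots,\partial^{d-1}L$ are linearly independent, so some $d\times d$ minor formed from their coefficients is nonzero. Cramer's rule shows that $A$, and hence each $B_a$, has coefficients in $C(t,x)$. As $\ell$ vanishes on this field, the function
\begin{equation}\label{h0}
h_0=A\psi-\sum_aB_a\varphi^a
\end{equation}
has the linearization $AL-AL=0$.

Apply Lemma~3, with $t,x$ in place of $T,X$, to the following finite set: $h_0$, the parameters of the point symmetry, and the coefficients of $Z$ and $ZL_a$ in the basis $J^i\partial^j$. We obtain first integrals $c$ such that $h_0=h_0(t,x,c)$. The other members of the set are first integrals, so they depend on $c$ alone. Choose the generic point so that the minor above and the leading coefficients of $Z$ and of one nonzero $L_a$ are regular and nonzero there. Then for each nearby value of $c$ the row $L$ becomes a nonzero element of $\mathcal W^N$, and $A$ becomes its denominator.

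\emph{Step 5: the parameters.}
The differentials of
\begin{equation}\label{list}
t,\quad x,\quad \varphi^a_j,\quad c,\quad \psi,\ \partial\psi,\ \dots,\ \partial^{d-1}\psi
\end{equation}
are linearly independent. Indeed, apply $\lambda$ to a linear relation among them, and let $p_i$ be the coefficient of $d(\partial^i\psi)$. Then $\sum_{i<d}p_i\partial^iL$ is a differential row, so all $p_i$ vanish by the minimality of $d$. Next, the coefficients of $d\varphi^a_j$ vanish because the rows $\partial^je_a$ are independent. The remaining coefficients vanish by Lemma~3.

The row $\Lambda_0$ does not depend on $w_0$, so \eqref{Lw} gives $\partial L/\partial w_0=L\ne0$. The coefficients of $L$ are functions of $t,x,c$. Hence one of the integrals $c$ depends on $w_0$. Fix it as in Step~1, and let $c=(c_1,\dots,c_s)$ now denote the others. The independence of \eqref{list} shows that, near a generic point and for fixed $t,x,\varphi^a_j$, the map
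\[
(w_1,\dots,w_r)\mapsto(c_1,\dots,c_s,\psi,\dots,\partial^{d-1}\psi)
\]
is a submersion. This proves \eqref{bound}, and it shows that the initial values of $\psi$ fill an open set for fixed seeds and fixed $c$.

It remains to construct $h$. Fix one choice of seeds, and choose initial values of $w$ that depend analytically on $c$ and realize the value $c$. Let $\psi^*(t,x,c)$ be the resulting potential. Let $\psi^\circ(t,x,c)$ be the solution of \eqref{El} with the same seeds, with $h=0$ and with zero initial values; it exists by Lemma~1. Then $h=\psi^*-\psi^\circ$ solves the linear equation, and $Ah=h_0(t,x,c)$. So \eqref{h0} coincides with the first equation of \eqref{El} for all seeds. \quad$\Box$

\medskip
Conversely, take a family of elementary transformations and point symmetries with coefficients analytic in $s$ parameters and with constant $d$. Treating the parameters as constant pseudopotentials, we obtain from Lemma~1 a B\"acklund transformation with $r=s+d$. So all the transformations described in (ii) exist, and \eqref{bound} is sharp.

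\section{Generalized Cole--Hopf transformations for the Burgers hierarchy}

Let us turn to explicit transformations, for which $r=0$. We show that the general form of \eqref{KS} is
\begin{equation}\label{GCH}
u=F+\frac{H_x}{H},\qquad H=\sum_{i,j\ge0}c_{ij}\,\bigl(x+mt\,(\partial+F)^n\bigr)^i(\partial+F)^j\,1 ,
\end{equation}
where the sum is finite and the constants $c_{ij}$ are not all zero. For $n=1$ the expressions $H$ are known as symmetries of the potential Burgers equation \cite{PBP}. That \eqref{GCH} maps solutions to solutions is immediate from \eqref{dP}. The point of the next theorem is the converse.

\medskip\noindent\textbf{Theorem 2.}
Consider a B\"acklund transformation with $r=0$ that does not send all seeds to one fixed solution. Near a generic point, and up to a point symmetry, it is given by
\begin{equation}\label{Ex}
u=\frac{\psi_x}{\psi},\qquad \psi=h+\sum_{a=1}^NL_a\varphi^a,\qquad L_a\in W,\qquad h_t=\partial^mh .
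\end{equation}
If $T,X,U$ depend only on $t$, $x$, the seeds $F^a$ and their derivatives, then just one seed $F$ occurs, and \eqref{Ex} reduces to \eqref{GCH}. The transformation \eqref{GCH} determines the $c_{ij}$ up to a common factor, and its order in $F$ is $\max\{ni+j: c_{ij}\ne0\}$.

\medskip\noindent\textbf{Proof.}
Case (ii) of Theorem~1 holds with $s=d=0$. This gives \eqref{Ex} with differential operators $L_a\in\mathcal W$. If a function $G$ involves $\varphi^a_j$ with $j$ maximal, then $G_x$ involves $\varphi^a_{j+1}$. So for $r=0$ the field $K$ consists of functions of $t$, and $C=\mathbb C$. Lemma~4 with $G=\psi$ gives $L_a\in W_K$, and \eqref{dW} gives $L_a\in W$.

Under the additional assumption, $u$ is annihilated by the scaling fields $V_a=\sum_j\varphi^a_j\,\partial/\partial\varphi^a_j$. These commute with $D_x$, and $V_a\psi=L_a\varphi^a$. Hence $(L_a\varphi^a/\psi)_x=0$, that is, $L_a\varphi^a=\gamma(t)\psi$. Choose $a$ with $L_a\ne0$. Applying $V_a$ again gives $\gamma=1$, so $\psi=L_a\varphi^a$. Drop the index and write $L=\sum c_{ij}J^i\partial^j$. Since $\varphi^{-1}\circ\partial\circ\varphi=\partial+F$, we have $\psi=H\varphi$, which is \eqref{GCH}.

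If $L$ and $L'$ give the same transformation, then $L'=\gamma(t)L$, and applying $\delta$ shows that $\gamma$ is constant. The monomial $J^i\partial^j$ has the leading term $(mt)^i\partial^{ni+j}$, and such terms cannot cancel. Hence $L$ has order $k=\max\{ni+j:c_{ij}\ne0\}$. For $k\ge1$ the function $H$ has order $k-1$ in $F$, so $u$ has order $k$. For $k=0$ we have $u=F$. \quad$\Box$

\medskip
Composition of transformations \eqref{GCH} corresponds to multiplication in $W$. The transformation \eqref{KS} and its iterates, used in \cite{KS}, correspond to $L=\partial^j$.

Let us list the cases of lowest order. For $n\ge2$ the only first-order transformations, up to point symmetries, are the known ones,
\[
u=F+\frac{F_x}{F-k}.
\]
The Burgers equation has exactly one more family of first order,
\[
u=F+\frac{1+(2t+a)F_x}{x+b+(2t+a)F}.
\]
For the STO equation, each second-order transformation \eqref{GCH} is either a composition of two first-order ones or has the form
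\[
u=F+\partial\ln\bigl(x+(3t+a_2)(F_x+F^2)+a_1F+a_0\bigr).
\]

\section{Solitary wave and periodic solutions of the Burgers hierarchy}

Eq.~\eqref{BH} has the solutions $u=\psi_x/\psi$ with
\begin{equation}\label{S1}
\psi=\sum_{j=1}^Mp_j(J)\,e^{k_jx+k_j^mt},
\end{equation}
where the $k_j$ are constants and the $p_j$ are polynomials. For $n=1$ there is also the family
\begin{equation}\label{S2}
\psi=\sum_{j=1}^Mp_j(\partial)\,\Gamma_j,\qquad \Gamma_j=(t-t_0)^{-1/2}\exp\Bigl(-\frac{(x-x_j)^2}{4(t-t_0)}\Bigr).
\end{equation}
These are classical solutions of the linear equation, and \eqref{S1} contains the families of \cite{KS}. Kudryashov and Loguinova \cite{KL} pointed out that solutions of the STO equation found by the Exp-function method can be obtained by simpler means. The following theorem shows that no ansatz of this type leads outside \eqref{S1} and \eqref{S2}. Its proof begins with the leading-order analysis of the Painlev\'e test \cite{WTC}.

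\medskip\noindent\textbf{Theorem 3.}
Let a solution $u$ of \eqref{BH} be a rational function of $x$ and of finitely many exponentials $e^{\omega_i(t)x}$, where the coefficients and the $\omega_i$ are analytic functions of $t$. Then its potential has the form \eqref{S1}, or else $n=1$ and it has the form \eqref{S2}.

\medskip\noindent\textbf{Proof.}
Replace the $\omega_i$ by a basis of the additive group they generate, and put $z_i=e^{\omega_ix}$. Let $\mathcal M$ be the field of meromorphic functions of $t$ in a small disc. Distinct monomials $z^\nu$ are linearly independent over $\mathcal M[x]$. So $\mathcal R=\mathcal M[x,z_1^{\pm1},z_2^{\pm1},\dots]$ is a ring of Laurent polynomials and has unique factorization. It is closed under both derivatives.

An irreducible $f\in\mathcal R$ does not divide $f_x$. Otherwise, comparing the degree in $x$ and the highest and lowest degrees in each $z_i$, we would get $f_x=\gamma f$ with $\gamma\in\mathcal M$. Each nonzero term $P_\nu(x)z^\nu$ of $f$ would then have $\sum\nu_i\omega_i=\gamma$ and $P_\nu\in\mathcal M$, so $f$ would be a unit. It follows that $\partial$ raises the order of a pole along $f$ by exactly one. The $t$-derivative raises it by at most one.

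Put $Y_j=(\partial+u)^j1$, so that \eqref{BH} reads $u_t=\partial Y_m$. Let $u$ have a pole of order $e$ along $f$. If $e\ge2$, the term $u^m$ dominates $Y_m$. Then $\partial Y_m$ has a pole of order $me+1>e+1$, which is impossible. So $u=\mu f_x/f$, where $\mu$ is regular and nonzero along $f$. By induction,
\[
Y_j=\mu(\mu-1)\cdots(\mu-j+1)\,(f_x/f)^j+\text{(a pole of lower order)}.
\]
Since $u_t$ has a pole of order at most $2<m+1$, the value of $\mu$ modulo $f$ is one of $1,\dots,m-1$. Let $P$ be the product of the polar factors $f$ raised to these powers. Then
\[
u=\frac{P_x}{P}+v,\qquad P,v\in\mathcal R .
\]

Next consider the degree of a fraction with respect to $z_i$, or with respect to $z_i^{-1}$. Neither derivative raises it. The $x$-derivative preserves a nonzero degree, because a leading term with zero $x$-derivative would belong to $\mathcal M$. If $v$ had degree $e>0$, so would $u$. Then $\partial Y_m$ would have degree $me$ and $u_t$ degree at most $e$, a contradiction. Hence $v\in\mathcal M[x]$.

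Thus $\psi=Pe^{G}$, where $G$ is a polynomial in $x$. Expanding $P$ in the monomials $z^\nu$, write $\psi=\sum P_\nu e^{G_\nu}$ with $G_\nu=G+x\sum\nu_i\omega_i$ and nonzero polynomials $P_\nu$ in $x$. By linear independence each summand solves the linear equation:
\begin{equation}\label{PG}
(\partial+G_{\nu,x})^mP_\nu=P_{\nu,t}+G_{\nu,t}P_\nu .
\end{equation}

Suppose that $\deg_xG\le1$. Comparison of degrees in \eqref{PG} shows that $k=G_{\nu,x}$ does not depend on $t$. The summand is then $e^{kx}$ times a polynomial in $x$. The coefficients of this polynomial obey a linear system of ordinary differential equations in $t$, so they are determined by their values at one time. The solutions $J^ie^{kx+k^mt}=(x^i+\cdots)e^{kx+k^mt}$ span all such initial values. This gives \eqref{S1}.

Suppose that $e=\deg_xG\ge2$. Then \eqref{PG} requires $m(e-1)\le e$, so $m=e=2$. Write $G_\nu=a(t)x^2+b_\nu(t)x+\cdots$. By \eqref{PG}, $G_{\nu,x}^2-G_{\nu,t}$ is independent of $x$. Thus $a_t=4a^2$ and $b_{\nu,t}=4ab_\nu$, whence
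\[
a=-\frac1{4(t-t_0)},\qquad b_\nu=\frac{x_\nu}{2(t-t_0)}.
\]
Each summand is therefore $\Gamma_\nu$ times a polynomial in $x$. The function $\partial^i\Gamma_\nu/\Gamma_\nu$ is a polynomial of degree $i$, so the same argument with initial values gives \eqref{S2}. \quad$\Box$

\medskip
For example, take the STO equation and the potentials $1+Je^{kx+k^3t}$ and $J\cos(kx-k^3t)$. They give
\begin{gather*}
u=\frac{1+k(x+3k^2t)}{x+3k^2t+e^{-kx-k^3t}},\\
u=\frac{1}{x-3k^2t}-k\tan(kx-k^3t).
\end{gather*}

\section{Rational solutions of the Burgers hierarchy}

When there are no exponentials, the sum in the proof of Theorem~3 has a single term. This yields the following statement.

\medskip\noindent\textbf{Corollary.}
A solution of \eqref{BH} that is rational in $x$, with coefficients analytic in $t$, is rational in both variables. For $n\ge2$ these solutions are exactly
\begin{equation}\label{R}
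u=\partial\ln\bigl(p(J)\,e^{kx+k^mt}\bigr),
\end{equation}
where $k$ is a constant and $p$ is a monic polynomial. For $n=1$ one must add the solutions given by \eqref{S2} with $M=1$.

\medskip
Hence, for $n\ge2$, every rational solution is obtained from a constant by one transformation \eqref{GCH}. For the STO equation put $\xi=x+3k^2t$. The choices $p(J)=J,J^2,J^3$ give
\[
u=k+\frac1\xi,\qquad u=k+\frac{2\xi}{\xi^2+6kt},\qquad u=k+\frac{3\xi^2+18kt}{\xi^3+18kt\,\xi+6t}.
\]
The rational solutions tabulated in \cite{KS} are the cases $k=0$, $p(J)=J^i$ of \eqref{R}.

\section{Conclusion}

We have classified the B\"acklund transformations of every equation of the Burgers hierarchy. The nondegenerate ones are built from point symmetries and the linear relations \eqref{El}, and they never connect different members of the hierarchy. Those that are explicit in the seeds and their derivatives reduce to \eqref{GCH}. We have also shown that \eqref{S1} and \eqref{S2} exhaust the solutions that are rational in $x$ and in exponentials. The classification of transformations is local and analytic, and it holds near generic points. It assumes independent seeds, evaluated at the same point $(t,x)$, and finitely many pseudopotentials.

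\end{document}
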